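\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\UCd}{\mathrm{UC}_{\D}}
\newcommand{\Jd}{\mathrm{J}_{\D}}
\newcommand{\ACFA}{\mathrm{ACFA}_0}
\newcommand{\Dfields}{\text{\normalfont ``$\D$-fields''}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of the uniform companion theorem]{A short proof of the uniform companion theorem for fields with free operators}
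\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mohamed's theorem that one theory $\UCd$ of fields with free operators provides a model companion over every model complete theory of difference large fields of characteristic $0$. We replace the geometric axioms by a rank condition on a Jacobian matrix, and construct embeddings by matching the operators on a transcendence basis. When the algebra $\D$ is neither local nor reduced, the transfer of model completions and of quantifier elimination can fail as originally stated; we determine exactly when it holds.
\end{abstract}

\maketitle

\section{Introduction}

Tressl \cite{tressl} found a single theory of differential fields which, added to any model complete theory $T$ of large fields of characteristic $0$, gives the model companion of $T\cup\text{``differential fields''}$. Mohamed \cite{mohamed} carried this over to the free operators of Moosa and Scanlon \cite{ms}. These are the coordinates of a homomorphism $\partial\colon K\to K\otimes_k\D$, where $\D$ is a fixed finite-dimensional algebra over a field $k$, with all residue fields equal to $k$. If $\D$ has $t+1$ maximal ideals, then $\partial$ induces endomorphisms $\sigma_0=\mathrm{id},\sigma_1,\dots,\sigma_t$ of $K$, and the companion is formed relative to this difference field. Mohamed's theory $\UCd$, recalled in Section~\ref{sec-geometric}, is a scheme of axioms about subvarieties of prolongations.

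The purpose of this note is to give a simpler proof of the main result of \cite{mohamed}: Theorem~1 there, made precise in Theorem~3.9. Call a difference subring $A$ of a difference field $M$ \emph{admissible} in $M$ if each $\sigma_i$ sends tuples algebraically independent over $A$ to tuples algebraically independent over $A$.

\begin{maintheorem}\label{main}
Let $T$ be a model complete theory of difference large fields, possibly with extra constants, or an extension by definitions of such a theory. Let $T_0$ be a theory of difference fields, in the same language, whose model companion is $T$.
\begin{enumerate}[\normalfont (i)]
\item $T\cup\UCd$ is the model companion of $T_0\cup\Dfields$.
\item If $T$ is the model completion of $T_0$, and models of $T_0$ are admissible in the models of $T$ containing them, then $T\cup\UCd$ is the model completion of $T_0\cup\Dfields$.
\item If $T$ eliminates quantifiers, and substructures of its models are admissible, then $T\cup\UCd$ eliminates quantifiers.
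\end{enumerate}
If $\D$ is local or reduced, the admissibility hypotheses may be deleted. For every other $\D$, they are necessary for the respective conclusions.
\end{maintheorem}

The admissibility hypotheses do not appear in \cite{mohamed}. Without them (ii) and (iii) are false, already for one derivation and one endomorphism (Example~\ref{counterexample}). Thus Theorem~\ref{main} gives (i) as stated in \cite{mohamed}, and it gives (ii) and (iii) in every case in which they are true.

We work with a theory $\Jd$ which says that a polynomial system with a nonsingular solution in the difference field has a solution compatible with all the operators. The theorem follows from two facts.
\begin{enumerate}
\item If a $\D$-field embeds as a difference field in a sufficiently saturated model of $\Jd$, over an admissible $\D$-subring, then it also embeds as a $\D$-field.
\item A $\D$-field satisfying $T$ extends to a model of $T\cup\Jd$.
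\end{enumerate}
The point of (1) is that an embedding of difference fields commutes with $\partial$ as soon as it does so on a transcendence basis, and every finite part of that requirement is met by an axiom of $\Jd$.

This removes most of the apparatus of the original proof. The axioms do not mention irreducibility or dominance, so they are first-order without the bounds on polynomial ideals from \cite{vdds}. Since we embed whole fields, we need not rewrite formulas in terms of iterated operators, identify relative algebraic closures, or transport varieties from one model to another. Prolongations occur only in the check that $\Jd$ and $\UCd$ agree modulo $T$. Apart from Example~\ref{counterexample}, we use only textbook algebra and model theory.

\begin{remark*}
The division into a transfer step and an extension step is Tressl's, and is also followed in \cite{mohamed}. Our axioms combine two ideas known for derivations. The first, to prescribe the operators only on algebraically independent tuples, is the ``wide'' scheme of Fornasiero and Terzo \cite{ft}. Their proof requires algebraic boundedness, which holds for model complete large fields by a theorem of Junker and Koenigsmann \cite{jk}, and fails in $\ACFA$. The second, to take a nonsingular algebraic solution as the hypothesis, occurs in \cite{tressl} and, in a particularly simple form, in Le\'on S\'anchez and Tressl \cite[Theorem~2.8]{lst}; their proof uses the differential basis and differential primitive element theorems. Kaplan and Kesting \cite[Proposition~2.3]{kk} relate the two ideas for one derivation through the \'etale open topology. For other classes of operators, see \cite{dls} and \cite{gogolok}.
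\end{remark*}

Section~\ref{sec-prelim} contains three lemmas. Section~\ref{sec-uc} proves (1) and (2) and deduces (i)--(iii) for $\Jd$. Section~\ref{sec-geometric} identifies $T\cup\Jd$ with $T\cup\UCd$, and Section~\ref{sec-nonlocal} shows that admissibility is necessary.

\smallskip
\textbf{Conventions.} Rings are commutative with $1$, and fields have characteristic $0$. References to \cite{mohamed} are to the version of November 2023.

\section{Preliminaries}\label{sec-prelim}

\subsection{$\D$-fields}
Fix a field $k$ and a product $\D=\D_0\times\dots\times\D_t$ of finite-dimensional local $k$-algebras with residue field $k$. For a $k$-algebra $R$, let $\pi_i\colon R\otimes_k\D\to R$ be the $i$th residue map. A \emph{$\D$-ring} is a $k$-algebra $R$ with a $k$-algebra homomorphism $\partial\colon R\to R\otimes_k\D$ such that $\pi_0\partial=\mathrm{id}$. Let $\varepsilon_i$ be the identity of $\D_i$, and let $\eta_1,\dots,\eta_m$ be a basis of the nilradical of $\D$. We write
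\[
\partial(r)=\sum_{i=0}^t\sigma_i(r)\otimes\varepsilon_i+\sum_{j=1}^m\delta_j(r)\otimes\eta_j .
\]
Another basis of $\D$ would replace these operators by $k$-linear combinations of them, which affects none of our statements. For a tuple $a$, put
\[
\sigma a=(\sigma_0a,\dots,\sigma_ta),\qquad \delta a=(\delta_1a,\dots,\delta_ma),\qquad \nabla a=(\sigma a,\delta a).
\]
The algebra $\D$ is local when $t=0$, and reduced when $m=0$.

A \emph{difference field} is a field extension of $k$ with $k$-linear endomorphisms $\sigma_1,\dots,\sigma_t$, which need not commute or be surjective. Every $\D$-field is one. All languages name the elements of $k$, and all subrings contain $k$. We write $K\prec_\sigma L$ for an elementary extension of difference fields, and $f^\varphi$ for the result of applying a homomorphism $\varphi$ to the coefficients of a polynomial $f$.

Let $R$ be a subring of a difference field $L$. A \emph{lift} on $R$ is a $k$-algebra homomorphism $\ell\colon R\to L\otimes_k\D$ with $\pi_i\ell=\sigma_i|_R$ for all $i$. A lift on $L$ itself is just a $\D$-field structure inducing the given endomorphisms. The following is standard; compare \cite[Lemma~3.1]{mohamed}.

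\begin{lemma}\label{lift}
Let $E\supseteq R$ be a subfield of $L$, and $B$ a transcendence basis of $E$ over $R$. A lift on $R$ extends to exactly one lift on $E$ whose $\eta$-coordinates take arbitrarily prescribed values on $B$.
\end{lemma}
\begin{proof}
The $\varepsilon$-coordinates on $B$ are forced, so there is exactly one extension to the polynomial ring $R[B]$. As the $\sigma_i$ are injective, it sends nonzero elements to elements with nonzero residues, that is, to units. So it extends uniquely to the fraction field.

It remains to extend a lift $\ell$ on a subfield to an element $b$ algebraic over that subfield, with minimal polynomial $f$. The extensions correspond to the roots of $f^\ell$ with residues $\sigma_0b,\dots,\sigma_tb$. Since $\sigma_ib$ is a simple root of $f^{\sigma_i}$, Hensel's lemma in the Artinian local rings $L\otimes_k\D_i$ gives exactly one such root.
\end{proof}

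In particular, the fraction field of a $\D$-subring $A$ of a $\D$-field is a $\D$-subfield, with structure determined by that of $A$.

\subsection{Admissible subrings}
If $t=0$, every subring is admissible. In general, $A$ is admissible if $\sigma_i(A)=A$ for all $i$. Here is a further criterion, in which $\dcl$ is taken in the difference field $M$. The property in (a) is known as transformal separability; see \cite{dh}.

\begin{lemma}\label{dcl}
Let $A$ be a difference subring of a difference field $M$.
\begin{enumerate}[\normalfont (a)]
\item If $A=\dcl(A)$, then $A$ and $\sigma_i(M)$ are linearly disjoint over $\sigma_i(A)$.
\item If $\dcl(A)$ is field-theoretically algebraic over $A$, for instance if $A\prec_\sigma M$, then $A$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $a_0,\dots,a_n\in A$ be minimally linearly dependent over $\sigma_i(M)$. There are unique $b_1,\dots,b_n\in M$ with $a_0=\sum_r\sigma_i(b_r)a_r$. Being unique, they lie in $A$.

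(b) A tuple $a$ algebraically independent over $A$ is so over $A'=\dcl(A)$. Hence $\sigma_ia$ is algebraically independent over $\sigma_i(A')$, and by (a) over $A'$.
\end{proof}

\subsection{Difference large fields}
A field $K$ is \emph{large} if the $K$-points are Zariski dense in every $K$-irreducible variety with a smooth $K$-point. As in \cite[Definition~2.9]{mohamed}, where the notion is credited to Cousins, a difference field $K$ is \emph{difference large} if it is large and has the following property. Let $X$ and $Y\subseteq\prod_{i=0}^tX^{\sigma_i}$ be $K$-irreducible affine varieties, where $Y$ has a smooth $K$-point and projects dominantly to each factor. Then the points of $Y$ of the form $\sigma a$, with $a\in X(K)$, are Zariski dense in $Y$.

We need a version in which $Y$ merely maps to the product.

\begin{lemma}\label{generic}
Let $K$ be difference large, and let $X$ and $Y$ be $K$-irreducible affine varieties, $Y$ with a smooth $K$-point. Let $\rho_i\colon Y\to X^{\sigma_i}$, for $0\le i\le t$, be dominant morphisms over $K$. Then some $L\succ_\sigma K$ contains a $K$-generic point $q$ of $Y$ with $\rho_i(q)=\sigma_i(\rho_0(q))$ for all $i$.
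\end{lemma}
\begin{proof}
By compactness, it suffices to show that the $K$-points satisfying these equations are dense in $Y$. For $t=0$ this is largeness. For $t>0$, let $Y\subseteq\Aff^s$ and consider
\[
Y\times\Aff^s\to\prod_{i=0}^t(X\times\Aff^s)^{\sigma_i},\qquad
(q,z)\mapsto\bigl((\rho_0q,z),(\rho_1q,z+q),\dots,(\rho_tq,z+q)\bigr).
\]
This is a closed immersion, since $(q,z)\mapsto(z,z+q)$ is one. Its image has a smooth $K$-point and projects dominantly to each factor. Apply difference largeness to the image, and project the resulting dense set to $Y$.
\end{proof}

\section{The uniform companion}\label{sec-uc}

\begin{definition}
Let $x_0,\dots,x_t$ be $n$-tuples of variables, $y_0,\dots,y_t$ single variables, and $w$ a tuple of at least $mn$ variables. A \emph{system} over a difference field $K$ is a finite list $F$ of polynomials in $K[x_0,\dots,x_t,y_0,\dots,y_t,w]$ which begins with
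\[
P^{\sigma_0}(x_0,y_0),\ \dots,\ P^{\sigma_t}(x_t,y_t)
\]
for some $P\in K[x,y]$. A \emph{solution} is a tuple $(a,b,c)$ with $F(\sigma a,\sigma b,c)=0$. It is \emph{nonsingular} if, for each $i$, the Jacobian matrix of $F$ at $(\sigma a,\sigma b,c)$ has linearly independent rows after the columns of $x_i$ are deleted. In a $\D$-field, a solution is a \emph{$\D$-solution} if $c$ begins with $\delta a$.

The theory $\Jd$ consists of the axioms for $\D$-fields and the scheme
\begin{center}
\emph{every system with a nonsingular solution has a $\D$-solution.}
\end{center}
\end{definition}

Once the numbers of variables and polynomials and the degrees are fixed, this is a single $\forall\exists$-sentence. We first show that there are enough systems.

\begin{lemma}\label{presentation}
Let $A$ be an admissible difference subfield of $M$. Let $a\in M^n$ be algebraically independent over $A$, let $b\in M$ be algebraic over $A(a)$, and let $c$ be a finite tuple from $M$ of length at least $mn$. After one entry is appended to $c$, the tuple $(a,b,c)$ is a nonsingular solution of a system over $A$ which generates the vanishing ideal of $p=(\sigma a,\sigma b,c)$ over $A$.
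\end{lemma}
\begin{proof}
Let $I\subseteq A[z]$ be the ideal of $p$. Clearing denominators in the minimal polynomial of $b$ gives $P\in A[x,y]$ with $P(a,b)=0\neq P_y(a,b)$, where $P_y$ is the partial derivative. The polynomials $P^{\sigma_i}(x_i,y_i)$ lie in $I$. Their gradients at $p$ are nonzero and have disjoint supports. Extend them to a maximal list $F$ in $I$ with linearly independent gradients at $p$.

In characteristic $0$, the gradient embeds $I_I/I_I^2$ in $A(p)^{|z|}$ \cite[Theorems~25.2 and~26.9]{matsumura}. By Nakayama's lemma, $F$ generates the localisation $I_I$, so $hI\subseteq(F)$ for some $h\notin I$. Append $1/h(p)$ to $c$, and $hw'-1$ to $F$, with $w'$ a new variable. Now $F$ generates the ideal of the extended tuple $p$, and the gradients are still independent.

Suppose that a linear combination $\lambda$ of these gradients vanishes outside the columns of $x_i$. The chain rule gives $\lambda\cdot d(p)=0$ for every $A$-linear derivation $d$ of $M$. By admissibility, $\sigma_ia$ is algebraically independent over $A$, so $d(\sigma_ia)$ can be any element of $M^n$. Hence $\lambda=0$, and the combination is trivial.
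\end{proof}

\begin{theorem}\label{embedding}
Let $M$ be a $\D$-field, $N$ an $|M|^+$-saturated model of $\Jd$, and $A$ a common $\D$-subring which is admissible in $M$. If $M$ embeds in $N$ over $A$ as a difference field, then it embeds in $N$ over $A$ as a $\D$-field.
\end{theorem}
\begin{proof}
We may assume that $A$ is a field. Let $B$ be a transcendence basis of $M$ over $A$. It suffices to find an $A$-algebra homomorphism $\theta\colon M\to N$ with
\[
\theta(\sigma r)=\sigma\theta(r)\quad(r\in M),\qquad\qquad \theta(\delta u)=\delta\theta(u)\quad(u\in B).
\]
Indeed, the $\D$-structures of $M$ and $N$ then induce two lifts on $\theta(M)$ which agree on $A$ and on $\theta(B)$, and these are equal by Lemma~\ref{lift}.

The requirements on $\theta$, including that it be an $A$-algebra homomorphism, are equations over $A$ in the unknowns $\theta(r)$, $r\in M$. By saturation we need only satisfy those whose unknowns come from a given finite set $S\subseteq M$. Choose a finite tuple $a$ from $B$, containing $S\cap B$, such that $S$ is algebraic over $A(a)$. Let $b$ be a primitive element of $A(a,S)$ over $A(a)$. Then $S\subseteq R=A[a,b,1/g]$ for some nonzero $g\in A[a,b]$.

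Apply Lemma~\ref{presentation} to $a$, $b$ and $c=(\delta a,\sigma(1/g))$, obtaining $F$ and $p$. The given embedding of difference fields carries $(a,b,c)$ to a nonsingular solution of $F$ in $N$. So $F$ has a $\D$-solution $(a',b',c')$ in $N$. As $F$ generates the ideal of $p$, there is an $A$-algebra homomorphism
\[
\theta\colon A[p]\to N,\qquad p\mapsto(\sigma a',\sigma b',c').
\]
It satisfies $\theta(\delta a)=\delta a'=\delta\theta(a)$, and its domain contains every $\sigma_i(R)$. The ring homomorphisms $\theta\sigma_i$ and $\sigma_i\theta$ agree on $A$, $a$ and $b$, and hence on $R$. So $\theta$ meets the requirements on $S$.
\end{proof}

\begin{corollary}\label{ec}
Let $K\models\Jd$, and let $L$ be a $\D$-field extension with $K\prec_\sigma L$. Then $L$ embeds over $K$ in an elementary extension of the $\D$-field $K$.
\end{corollary}
\begin{proof}
As a difference field, $L$ embeds over $K$ in any $|L|^+$-saturated elementary extension of $K$. Apply Theorem~\ref{embedding} and Lemma~\ref{dcl}(b).
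\end{proof}

From now on, $T$ and $T_0$ are as in Theorem~\ref{main}, $\LL$ is their language, and $C$ is the set of extra constants. The hypothesis on $T$ gives the following.
\begin{enumerate}
\item[($*$)] An embedding of difference fields between models of $T$ which respects $C$ is $\LL$-elementary.
\end{enumerate}
Also, if $K\models T$ and $K\prec_\sigma L$, then $L$ is naturally a model of $T$, and so is difference large.

\begin{theorem}\label{extension}
Every $\D$-field $K\models T$ has a $\D$-field extension $L\models\Jd$ with $K\prec_\sigma L$.
\end{theorem}
\begin{proof}
Solutions of both kinds persist in extensions. By the usual elementary chain argument, it is therefore enough to adjoin a $\D$-solution of one system $F$ with a nonsingular solution $(a,b,c)$ in $K$.

By the Jacobian criterion, $p=(\sigma a,\sigma b,c)$ lies on a unique $K$-irreducible component $Y$ of $F=0$, and $Y$ is smooth at $p$, with tangent space the kernel of the Jacobian matrix. By nonsingularity, this space projects onto the $x_i$-coordinates. So each $x_i\colon Y\to\Aff^n$ is dominant.

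Nonsingularity also gives $P_y(a,b)\neq0$, by inspection of the first row. Write $P=QQ'$ with $Q$ irreducible over $K$ and $Q(a,b)=0$. Then $Q_y(a,b)Q'(a,b)\neq0$. The hypersurface $X$ defined by $Q$ has a smooth $K$-point, so it is absolutely irreducible, as is each $X^{\sigma_i}$. Since $(Q')^{\sigma_i}(x_i,y_i)$ does not vanish at $p$, the projection $\rho_i=(x_i,y_i)$ maps $Y$ into $X^{\sigma_i}$. It is dominant, because $x_i$ is dominant and $\dim X^{\sigma_i}=n$.

Lemma~\ref{generic} gives $L\succ_\sigma K$ containing a $K$-generic point of $Y$ of the form $(\sigma a',\sigma b',c')$. The tuple $a'$ is algebraically independent over $K$. By Lemma~\ref{lift}, we can extend $\partial$ to $L$ so that $c'$ begins with $\delta a'$.
\end{proof}

\begin{proposition}\label{complete}
The theory $T\cup\Jd$ is model complete. Moreover, let $M$ and $N$ be models of it with a common $\D$-subring $A$, in which $C$ is interpreted, and which is admissible in $M$. If $M\equiv_AN$ as difference fields, then $M\equiv_AN$ as $\LL(\partial)$-structures.
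\end{proposition}
\begin{proof}
Let $K\subseteq L$ be models. Then $K\prec_\sigma L$, so by Corollary~\ref{ec} and $(*)$, the $\LL(\partial)$-structure $L$ embeds over $K$ in an elementary extension of $K$. Thus $K$ is existentially closed in $L$, and Robinson's test gives model completeness.

For the second claim, we may take $N$ to be $|M|^+$-saturated. Then $M$ embeds in $N$ over $A$ as a difference field, and hence as a $\D$-field by Theorem~\ref{embedding}. By $(*)$ this is an $\LL(\partial)$-embedding, and by model completeness it is elementary.
\end{proof}

\begin{theorem}\label{mainJ}
Statements {\normalfont(i)--(iii)} of Theorem~\ref{main} hold with $\Jd$ in place of $\UCd$. If $\D$ is local or reduced, they hold without the admissibility hypotheses.
\end{theorem}
\begin{proof}
A $\D$-field satisfying one of $T_0$ and $T$ embeds, as an $\LL$-structure, in a model of the other, and $\partial$ extends to that model by Lemma~\ref{lift}. With Theorem~\ref{extension}, this shows that every model of either of $T_0\cup\Dfields$ and $T\cup\Jd$ embeds in a model of the other. The latter theory is model complete, so (i) holds.

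For (ii), let $A\models T_0\cup\Dfields$. For (iii), let $A$ be a substructure of a model of $T\cup\Jd$. In both cases we must show that $T\cup\Jd\cup\diag(A)$ is complete. By hypothesis, any two of its models are elementarily equivalent over $A$ as difference fields, and $A$ is admissible in them. So Proposition~\ref{complete} applies.

If $\D$ is local, admissibility is automatic. If $\D$ is reduced, then $\D$-fields are just difference fields and every solution is a $\D$-solution. So $T\cup\Jd$ is equivalent to $T$, and there is nothing to prove.
\end{proof}

\section{The geometric characterisation}\label{sec-geometric}

Let $X\subseteq\Aff^n$ be an affine variety over a $\D$-field $K$. Its \emph{prolongation} $\tau X$ is the variety over $K$ whose points in a field $L\supseteq K$ are the $v\in(L\otimes_k\D)^n$ such that $f^\partial(v)=0$ for all $f\in I(X/K)$. Here $v$ is identified with its tuple of coordinates, so that $\partial(e)$ is identified with $\nabla e$. The residue maps give morphisms $\pi_i\colon\tau X\to X^{\sigma_i}$.

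By \cite[Definition~3.3]{mohamed}, $K\models\UCd$ means the following. Let $X$ and $Y\subseteq\tau X$ be $K$-irreducible affine varieties, where $Y$ has a smooth $K$-point and each $\pi_i\colon Y\to X^{\sigma_i}$ is dominant. Then every nonempty $K$-open $U\subseteq Y$ contains $\nabla e$ for some $e\in X(K)$.

The comparison with $\Jd$ uses the familiar passage between tuples and their loci, as in \cite{ms} and \cite{mohamed}. It does not presuppose that $\UCd$ is first-order.

\begin{proposition}\label{equivalence}
A $\D$-field $K\models T$ satisfies $\Jd$ if and only if it satisfies $\UCd$.
\end{proposition}
\begin{proof}
Suppose $K\models\Jd$, and let $X,Y,U$ be as above. Lemma~\ref{generic} gives $L\succ_\sigma K$ and a $K$-generic $v\in Y(L)$ with $\pi_i(v)=\sigma_ie$ for all $i$, where $e=\pi_0(v)$. As $e$ is $K$-generic in $X$ and $v\in\tau X$, the map $f(e)\mapsto f^\partial(v)$ is a well-defined lift on $K[e]$. Extend it to $L$ by Lemma~\ref{lift}. Then $\nabla e=v\in U$, and by Corollary~\ref{ec} there is such a point in $K$.

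Conversely, suppose $K\models\UCd$, and let $F$ be a system with a nonsingular solution in $K$. By Theorem~\ref{extension}, it has a $\D$-solution $e$ in a $\D$-field extension $L\succ_\sigma K$. Let $X$ and $Y\subseteq\tau X$ be the loci of $e$ and $\nabla e$ over $K$. The generic point $\nabla e\in Y(L)$ is smooth, so $Y$ has a smooth $K$-point. By Lemma~\ref{dcl}(a), the ideal of $\sigma_ie$ over $K$ is generated by its ideal over $\sigma_i(K)$, which is $I(X/K)^{\sigma_i}$. So $\pi_i\colon Y\to X^{\sigma_i}$ is dominant. Hence there is $e'\in X(K)$ with $\nabla e'\in Y$. That $e$ is a $\D$-solution is expressed by polynomial equations over $K$ in $\nabla e$, so $e'$ is a $\D$-solution too.
\end{proof}

Together with Theorem~\ref{mainJ}, this proves all of Theorem~\ref{main} except the necessity of admissibility.

\section{The non-local case}\label{sec-nonlocal}

\begin{proposition}\label{necessary}
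Suppose that $\D$ is not reduced. Let $A$ be a difference subring of $M\models T$ which is not admissible, and give $A$ any $\D$-ring structure inducing its endomorphisms, for example the one with $\delta=0$. Then $M$ has two $\LL$-elementary extensions which expand to models of $T\cup\UCd$ containing the $\D$-ring $A$, and these models are not elementarily equivalent over $A$.
\end{proposition}
\begin{proof}
By Lemma~\ref{dcl}(b), some $b\in M$ transcendental over $A$ is defined by a difference field formula $\varphi(x)$ over $A$. By Lemma~\ref{lift}, the $\D$-structure of $A$ has one extension to $M$ with $\delta_1b=0$ and another with $\delta_1b=1$. Apply Theorem~\ref{extension} and Proposition~\ref{equivalence} to each. The resulting models disagree on $\exists x\,(\varphi(x)\wedge\delta_1x=0)$.
\end{proof}

Taking $A$ to be a model of $T_0$, or an arbitrary $\LL$-substructure, we see that the conclusions of (ii) and (iii) fail whenever the respective admissibility hypotheses do. This completes the proof of Theorem~\ref{main}. Such failures do occur.

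\begin{example}\label{counterexample}
Let $k=\Q$ and $\D=\Q[\eta]/(\eta^2)\times\Q$, so that a $\D$-field has one derivation and one endomorphism $\sigma_1$. Let $T=\ACFA$, and let $T_0$ be the theory of algebraically closed fields with an endomorphism. By \cite[(1.1) and (1.3)]{ch}, $T$ is the model companion of the theory of difference fields, and two of its models are elementarily equivalent over any common algebraically closed difference subfield on which $\sigma_1$ is surjective. If $A\models T_0$ lies in a model of $T$, then $\bigcup_n\sigma_1^{-n}(A)$ is such a subfield, and it is determined by $A$ up to isomorphism over $A$. So $T$ is the model completion of $T_0$.

Now let $A$ be the algebraic closure of a rational function field $\Q(a_0,a_1,\dots)$, with $\sigma_1a_n=a_{n+1}$. Then $a_0\notin\sigma_1(A)$. In a model of $T$ containing $A$, the element $\sigma_1^{-1}(a_0)$ is therefore transcendental over $A$, while its image lies in $A$. So $A$ is not admissible, and $T\cup\UCd$ is not the model completion of $T_0\cup\Dfields$: the diagram of $A$ does not determine the derivative of $\sigma_1^{-1}(a_0)$. For the same reason, the Morleyisation of $T$ eliminates quantifiers, but its union with $\UCd$ does not.

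This contradicts Theorems~1(ii), 3.5 and 3.9(ii),(iii) of \cite{mohamed}. The step that fails is the assertion, in the proof of Theorem~3.5 there, that the locus of $\nabla c$ projects dominantly to each $X^{\sigma_i}$.
\end{example}

\begin{remark}
If $\LL$ is just the language of difference fields with constants, then (iii) needs no admissibility hypothesis, because quantifier elimination forces $t=0$. Indeed, let $t>0$ and $K\models T$. Lemma~\ref{generic}, with $X=Y=\Aff^1$, gives elements $u_+$ and $u_-$ of elementary extensions, transcendental over $K$, with $\sigma_iu_\pm=\pm u_\pm$ for $i\geq1$. Their squares have the same quantifier-free type over $K$, but only $u_+^2$ has a square root fixed by $\sigma_1$.
\end{remark}

\begin{remark}
Theorem~3.9 of \cite{mohamed} has a further clause, on the completeness of $T\cup\UCd\cup\diag(A)$ for the $\D$-ring $A$ generated by the constants. Proposition~\ref{complete} gives this when $A$ is admissible and $T$ is complete over the difference ring $A$; for example, when $T$ is complete and $C$ is empty. For non-reduced $\D$ both conditions are necessary, the first by Proposition~\ref{necessary}, and the second by Lemma~\ref{lift} and Theorem~\ref{extension}.
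\end{remark}

\end{document}
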